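\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tflat}{\mathrm{tr}^{\flat}}

\title[Natural boundaries of random zeta functions]
{A short proof of the natural boundary theorem for random zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
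\subjclass[2020]{Primary 37C30, 37H15; Secondary 30B20, 30B40}
\keywords{Random dynamical systems, dynamical zeta function, natural boundary,
random power series, first exit time}

\begin{document}
\begin{abstract}
Nakano and Suzuki proved that, under a spectral gap and a non-degeneracy
condition, the sample-wise zeta function of an i.i.d.\ random dynamical system
almost surely has a natural boundary. We give a shorter and more elementary proof
under the same assumptions. We compose the generating function of the flat traces
with an explicit map and look at the first time a Taylor coefficient of the
composite exceeds a given level. This replaces the Riemann mapping theorem,
martingale convergence, Atkinson's recurrence theorem and the second
Borel--Cantelli lemma. For completeness, we also prove their continuation theorem
for the geometric potential.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

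\subsection{Background}

The periodic orbits of a smooth expanding map $T$, counted with a smooth positive
weight $g$, are encoded by
\[
\zeta(z)=\exp\Bigl(\sum_{n\ge1}\frac{z^n}{n}\sum_{T^nx=x}\ \prod_{j=0}^{n-1}g(T^jx)\Bigr).
\]
Ruelle \cite{Rue89} used transfer operators to continue this function
meromorphically past its circle of convergence.

When the map and the weight are drawn independently at each step, every sample
$\omega$ has its own zeta function $\zeta_\omega$. Baladi \cite{Bal98} asked
whether $\zeta_\omega$ can almost surely be continued too, and Buzzi \cite{Buz02}
gave a negative answer with random products of $2\times2$ matrices. Recently,
Nakano and Suzuki \cite{NS26} showed that both behaviours occur for smooth systems
whose transfer operator cocycle has a spectral gap.

The purpose of this paper is to simplify the proof of their natural boundary
theorem, which is the second of the two results below. The notation and the
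assumptions are recalled in Section~\ref{sec:setting}. A circle is a
\emph{natural boundary} for a function holomorphic inside it if the function has
no meromorphic continuation across any of its points.

\begin{thm}[{\cite[Theorem 1.1]{NS26}}]\label{thm:mero}
Under \textup{(SG1)}, for $\PP$-almost every $\omega$, the function $\zeta_\omega$
has a meromorphic continuation to the disk $|z|<\min\{\rho^{-1},\alpha\}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{NS26}}]\label{thm:boundary}
Under \textup{(SG2)}, for $\PP$-almost every $\omega$, the function $\zeta_\omega$
is holomorphic in the disk $|z|<\exp(-\EE[\log\lambda])$ and has the circle
bounding this disk as a natural boundary.
\end{thm}

Let us compare the two proofs of Theorem~\ref{thm:boundary}. The argument of
\cite{NS26} first builds a set of positive probability on which the continuations
share a domain and a bound, which involves the measurability of analytic
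continuation. A Riemann map and Cauchy's estimate show that two samples in this
set with a common past have exponentially close flat traces at the next step. Two
such samples with distant traces are then produced by martingale convergence,
Atkinson's theorem \cite{Atk76} and the Borel--Cantelli lemma on an auxiliary
product space.

We never need two continuable samples. Continuation forces one of countably many
explicit sequences $(c_n)$ to be bounded, where $c_n$ depends only on the first
$n$ symbols. If resampling the last of these symbols makes $c_n$ large, then the
new sample leaves a fixed disk for the first time at step $n$. First exits at
different steps are disjoint events, so their probabilities add up to at most one.
This inequality takes the place of the whole probabilistic construction. Apart
from Fubini's theorem and Taylor expansion, the only tool is Birkhoff's theorem,
which identifies the radius.

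From \cite{NS26} we keep the reduction to flat traces, the resampling of one
symbol, and the idea of composing with a map whose derivative at the origin
exceeds one. Testing continuation by composition with an explicit map is
classical, as in Mordell's proof of Hadamard's gap theorem \cite{Mor27}. Our maps
perturb the identity by a Herglotz kernel, as in Loewner's theory \cite{Low23}.
The first exit argument is a standard way to prove one half of L\'evy's
conditional Borel--Cantelli lemma (for which see \cite[\S12.15]{Wil91}). For
independent coefficients, the criterion we obtain
(Proposition~\ref{prop:criterion}) follows from Ryll-Nardzewski's theorem
\cite{RN53}; compare \cite[\S3.1]{DV25}. Dependent coefficients were treated by
Holgate \cite{Hol83} when the tail field is trivial, and by Breuer and Simon
\cite{BS11} for bounded ergodic nondeterministic processes. None of these results
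is used below.

Section~\ref{sec:setting} fixes the setting and estimates the flat traces.
Theorems~\ref{thm:mero} and~\ref{thm:boundary} are proved in
Sections~\ref{sec:mero} and~\ref{sec:boundary}. Section~\ref{sec:example}, which
is not needed for either theorem, treats an example directly. We do not revisit
the verification of the assumptions for expanding families in
\cite[Section~5]{NS26}.

\section{Setting and assumptions}\label{sec:setting}

\subsection{Basic notions}

We work in the framework of \cite[Section~2]{NS26}. Let $M$ be a compact
Riemannian manifold without boundary, with normalized volume $m$. Let
$(\Omega,\PP)=(\widetilde\Omega,\tP)^{\Z}$ for a Lebesgue space
$(\widetilde\Omega,\tP)$, and let $\sigma$ be the left shift. Each symbol
$\xi\in\widetilde\Omega$ (after a null set is discarded) carries a $C^{r+1}$ local
diffeomorphism $T_\xi$ of $M$ and a positive $C^r$ weight $g_\xi$, where $r\ge1$.
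Both are jointly measurable in $(\xi,x)$, and the norms and degrees are uniformly
bounded. Put
\begin{gather*}
T^n_\omega=T_{\omega_{n-1}}\circ\dots\circ T_{\omega_0},\qquad
g^{(n)}_\omega=\prod_{j=0}^{n-1}g_{\omega_j}\circ T^j_\omega,\qquad
Z_n(\omega)=\sum_{T^n_\omega x=x}g^{(n)}_\omega(x),\\
\zeta_\omega(z)=\exp\Bigl(\sum_{n\ge1}\frac{z^n}{n}Z_n(\omega)\Bigr),\qquad
\LL_\xi u(x)=\sum_{T_\xi y=x}g_\xi(y)u(y),\qquad
\LL^n_\omega=\LL_{\omega_{n-1}}\cdots\LL_{\omega_0}.
\end{gather*}

The operators $\LL_\xi$ act on a Banach space $\BB$ containing $C^\infty(M)$ as a
dense subspace. This space comes with uniformly bounded smoothing operators
$I_\varepsilon$, whose smooth kernels $K_\varepsilon\ge0$ concentrate on the
diagonal, such that $I_\varepsilon u\to u$ in $\BB$ for every $u\in\BB$. Call a
bounded operator $S$ on $\BB$ \emph{admissible} if it sends $C^1$ functions $u$ to
continuous functions, with $\|Su\|_{C^0}\le C\|u\|_\BB$. As in \cite{NS26}, the
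operator $SI_\varepsilon$ then has a continuous kernel:\footnote{This identity
belongs to the framework of \cite[\S2.1]{NS26}. It is automatic when the
inclusions $C^\infty\subset\BB\subset\mathcal D'$ are continuous: commute $S$ with
the integral for smooth $u$, and extend by density.}
\begin{equation}\label{eq:kernel}
SI_\varepsilon u(x)=\int_M S_\varepsilon(x,y)u(y)\,dm(y)\quad(u\in\BB),\qquad
S_\varepsilon(x,y):=S\bigl(K_\varepsilon(\cdot,y)\bigr)(x).
\end{equation}
We say that $S$ \emph{has a flat trace} if it is admissible and the limit
\[
\tflat(S)=\lim_{\varepsilon\to0}\int_M S_\varepsilon(x,x)\,dm(x)
\]
exists. Such operators form a vector space on which $\tflat$ is linear.

\subsection{The main assumptions}

We write $u\otimes\ell$ for the operator $v\mapsto\ell(v)u$.

\begin{assump}[SG]
There are measurable families $h_\omega\in\BB$, $\nu_\omega\in\BB^*$,
$\lambda_\omega>0$ and constants $C_1,C_2>0$, $\rho\in(0,1)$, $\alpha>1$ with the
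following properties. Set
\[
\lambda^n_\omega=\prod_{j=0}^{n-1}\lambda_{\sigma^j\omega},\qquad
R^n_\omega=\LL^n_\omega-\lambda^n_\omega\,h_{\sigma^n\omega}\otimes\nu_\omega .
\]
For almost every $\omega$ and all $n\ge1$:
\begin{itemize}
\item[(1)] $\LL^n_\omega$ and $R^n_\omega$ have flat traces,
$|\nu_\omega(h_{\sigma^n\omega})|\le C_1$, and both $\|R^n_\omega\|$ and
$|\tflat(R^n_\omega)|$ are at most $C_1\rho^n\lambda^n_\omega$;
\item[(2)] $|Z_n(\omega)-\tflat(\LL^n_\omega)|\le C_2\alpha^{-n}\lambda^n_\omega$.
\end{itemize}
\end{assump}

\begin{assump}[SG1]
(SG) holds for the geometric potential $g_\xi=|\det DT_\xi|^{-1}$, with
$\lambda_\omega=1$, $\nu_\omega(u)=\int u\,dm$ and $\int h_\omega\,dm=1$.
\end{assump}

\begin{assump}[SG2]
(SG) holds, $\log\lambda\in L^1(\PP)$, and there are $C_3,\delta,p_0>0$ such that,
for almost every $\omega$ and all $n\ge1$:
\begin{itemize}
\item[(1)] for almost every $\xi$, the operator
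$(\LL_\xi-\LL_{\omega_n})R^n_\omega$ has a flat trace, and both its norm and the
modulus of its flat trace are at most $C_3\rho^n\lambda^n_\omega$;
\item[(2)] $\tP\bigl\{\xi:
|\nu_\omega((\LL_\xi-\LL_{\omega_n})h_{\sigma^n\omega})|\ge3\delta\bigr\}\ge p_0$.
\end{itemize}
\end{assump}

Let $\TT_n(\omega,\xi)$ be the sequence $\omega$ with $\omega_n$ replaced by
$\xi$. By independence, $\TT_n$ pushes $\PP\otimes\tP$ forward to $\PP$. A
sequence $a=(a_n)_{n\ge1}$ of measurable functions $\Omega\to\mathbb C$ is
\emph{adapted} if each $a_n$ depends only on $\omega_0,\dots,\omega_{n-1}$. For
such a sequence we put
\[
\Delta_na(\omega,\xi)=a_{n+1}(\TT_n(\omega,\xi))-a_{n+1}(\omega).
\]
The flat traces form an adapted sequence. Precisely, let $\tau_n(\omega)$ be the
limit of
\[
\int_M(\LL^n_\omega)_{1/k}(x,x)\,dm(x)
=\int_M g^{(n)}_\omega(y)\,K_{1/k}(y,T^n_\omega y)\,|\det D_yT^n_\omega|\,dm(y)
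\]
as $k\to\infty$, or $0$ if there is no finite limit. Then $\tau=(\tau_n)$ is
adapted, and $\tau_n(\omega)=\tflat(\LL^n_\omega)$ whenever this flat trace
exists.

The next statement corresponds to \cite[Proposition~2.4]{NS26}. We prove it in
full.

\begin{prop}\label{prop:traces}
Under \textup{(SG)}, for almost every $\omega$ and all $n\ge1$,
\begin{equation}\label{eq:size}
|\tau_n(\omega)-\lambda^n_\omega\nu_\omega(h_{\sigma^n\omega})|
\le C_1\rho^n\lambda^n_\omega .
\end{equation}
Under \textup{(SG2)}, for almost every $\omega$ and all large $n$,
\begin{equation}\label{eq:jump}
\tP\{\xi:|\Delta_n\tau(\omega,\xi)|\ge\delta\lambda^n_\omega\}\ge p_0 .
\end{equation}
\end{prop}

\begin{proof}
If $S=u\otimes\ell$ is admissible, then $\tflat(S)=\ell(u)$. Indeed, we may assume
$S\ne0$, so that $u$ is continuous and nonzero. Since
$S_\varepsilon(x,y)=u(x)\ell(K_\varepsilon(\cdot,y))$, applying \eqref{eq:kernel}
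to $u$ and cancelling $u(x)$ gives
$\int S_\varepsilon(y,y)\,dm(y)=\ell(I_\varepsilon u)\to\ell(u)$. Taking
$S=\LL^n_\omega-R^n_\omega$ proves \eqref{eq:size}.

For almost every $\omega$, all $n$ and almost every $\xi$, both operators on the
left of
\[
\LL^{n+1}_{\TT_n(\omega,\xi)}-\LL^{n+1}_\omega
=\lambda^n_\omega\,v\otimes\nu_\omega+(\LL_\xi-\LL_{\omega_n})R^n_\omega,
\qquad v:=(\LL_\xi-\LL_{\omega_n})h_{\sigma^n\omega},
\]
have flat traces, because $\TT_n(\omega,\xi)$ has law $\PP$. So does the last
term, by (SG2)(1), and hence so does $v\otimes\nu_\omega$. Therefore
$|\Delta_n\tau|\ge\lambda^n_\omega(|\nu_\omega(v)|-C_3\rho^n)$, and (SG2)(2) gives
\eqref{eq:jump} as soon as $C_3\rho^n\le2\delta$.
\end{proof}

\section{Meromorphic continuation for the geometric potential}\label{sec:mero}

The argument here is essentially that of \cite{NS26}.

\begin{proof}[Proof of Theorem~\ref{thm:mero}]
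By (SG1), \eqref{eq:size} and (SG)(2), almost surely
$|Z_n(\omega)-1|\le C_1\rho^n+C_2\alpha^{-n}$ for all $n$. Hence the series in
\[
\zeta_\omega(z)=\frac1{1-z}\exp\Bigl(\sum_{n\ge1}\frac{z^n}{n}(Z_n(\omega)-1)\Bigr)
\]
converges for $|z|<\min\{\rho^{-1},\alpha\}$.
\end{proof}

\section{Natural boundary via first exit times}\label{sec:boundary}

\subsection{An analytic lemma}

Let $\D$ be the open unit disk, and let $\Phi$ be the countable family of maps
\[
\phi_{b,t}(w)=w\exp\Bigl(t\,\frac{b+w}{b-w}-\frac t2\Bigr),\qquad
b\in\Q+i\Q,\quad|b|>1,\quad t\in\Q,\quad t>0 .
\]
Each is holomorphic near $\overline\D$, fixes $0$, and has
$\phi_{b,t}'(0)=e^{t/2}>1$.

\begin{lem}\label{lem:map}
If an open set $U$ contains $\D$ and a point $\beta$ of the unit circle, then
$\phi(\overline\D)\subset U$ for some $\phi\in\Phi$.
\end{lem}

\begin{proof}
Choose $s>0$ with $\{|z-\beta|<3s\}\subset U$, and then $b\in\Q+i\Q$ with
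$|b-\beta|<s$ and $1<|b|^2<1+s^2/2$. Take a rational $t\in(0,s^2/2)$ so small that
$\phi=\phi_{b,t}$ satisfies $|\phi(w)-w|<s$ on $\overline\D$.

Let $|w|\le1$. If $|w-b|<s$, then $|\phi(w)-\beta|<3s$. If $|w-b|\ge s$, we use
$\log|w|\le\frac12(|w|^2-1)$ and
$\operatorname{Re}\frac{b+w}{b-w}=\frac{|b|^2-|w|^2}{|b-w|^2}$ to get
\begin{align*}
\log|\phi(w)|&\le\frac{|w|^2-1}2+t\,\frac{|b|^2-|w|^2}{s^2}-\frac t2\\
&=\Bigl(\frac t{s^2}-\frac12\Bigr)(1-|w|^2)
+t\Bigl(\frac{|b|^2-1}{s^2}-\frac12\Bigr)<0 .
\end{align*}
In both cases $\phi(w)\in U$.
\end{proof}

\subsection{Resampling one coordinate}

\begin{lem}\label{lem:exit}
Let $c$ be adapted. Suppose that, for almost every $\omega$,
\[
\sum_{n\ge1}\tP\{\xi:|\Delta_nc(\omega,\xi)|>2N\}=\infty
\qquad\text{for every integer }N\ge1 .
\]
Then $\sup_n|c_n|=\infty$ almost surely.
\end{lem}

\begin{proof}
Fix $N$, and let
\[
E=\Bigl\{\sup_n|c_n|\le N\Bigr\},\qquad
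F_n=\Bigl\{\max_{k\le n}|c_k|\le N<|c_{n+1}|\Bigr\}.
\]
If $\omega\in E$ and $|\Delta_nc(\omega,\xi)|>2N$, then
$\TT_n(\omega,\xi)\in F_n$, because $c_1,\dots,c_n$ do not depend on $\omega_n$.
Now $\TT_n(\omega,\xi)$ has law $\PP$, and the sets $F_n$ are disjoint. Thus
\[
\int_E\ \sum_{n\ge1}\tP\{\xi:|\Delta_nc(\omega,\xi)|>2N\}\,d\PP(\omega)
\le\sum_{n\ge1}\PP(F_n)\le1 .
\]
The integrand is almost surely infinite, so $\PP(E)=0$.
\end{proof}

\subsection{Proof of the natural-boundary theorem}

The two lemmas combine into a criterion that involves no dynamics.

\begin{prop}\label{prop:criterion}
Let $a$ be adapted and let $\gamma>0$. Suppose that, for almost every $\omega$,
the series $f_\omega(z)=\sum_{n\ge1}a_n(\omega)z^n$ converges for $|z|<\gamma$ and
\begin{equation}\label{eq:criterion}
\sum_{n\ge1}\tP\{\xi:|\Delta_na(\omega,\xi)|>\kappa^{-n}\}=\infty
\qquad\text{for every }\kappa>\gamma .
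\end{equation}
Then $|z|=\gamma$ is almost surely a natural boundary for $f_\omega$.
\end{prop}

\begin{proof}
Fix $\phi\in\Phi$, put $L=\gamma\phi'(0)>\gamma$, and expand formally
\[
f_\omega(\gamma\phi(w))=\sum_{n\ge1}c_n(\omega)w^n .
\]
Since $\gamma\phi(w)=Lw+O(w^2)$, the difference $c_n-L^na_n$ is a linear
combination of $a_1,\dots,a_{n-1}$ with non-random coefficients. Hence $c$ is
adapted and
\[
\Delta_nc=L^{n+1}\Delta_na .
\]
For $\gamma<\kappa<L$ we have $L^{n+1}\kappa^{-n}\to\infty$, so
\eqref{eq:criterion} implies the hypothesis of Lemma~\ref{lem:exit}. As $\Phi$ is
countable, for almost every $\omega$ the sequence $(c_n(\omega))$ is unbounded for
every $\phi\in\Phi$.

Suppose that, for such an $\omega$, the function $f_\omega$ continues
meromorphically across a point of $|z|=\gamma$. Since poles are isolated,
$z\mapsto f_\omega(\gamma z)$ extends holomorphically to an open set $U$
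containing $\D$ and some point of the unit circle. With $\phi$ from
Lemma~\ref{lem:map}, the function $f_\omega(\gamma\phi(w))$ is holomorphic near
$\overline\D$. Then $c_n(\omega)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $\gamma=\exp(-\EE[\log\lambda])$. By Birkhoff's theorem,
$(\lambda^n_\omega)^{1/n}\to\gamma^{-1}$ almost surely. Since
$|\tau_n(\omega)|\le2C_1\lambda^n_\omega$ by \eqref{eq:size}, the series
$Q_\omega(z)=\sum_{n\ge1}\tau_n(\omega)z^n$ converges for $|z|<\gamma$. If
$\kappa>\gamma$, then $\delta\lambda^n_\omega>\kappa^{-n}$ for large $n$, so by
\eqref{eq:jump} the terms of \eqref{eq:criterion} for $a=\tau$ are eventually at
least $p_0$. By Proposition~\ref{prop:criterion}, the circle $|z|=\gamma$ is
almost surely a natural boundary for $Q_\omega$.

By (SG)(2), the series $\sum_{n\ge1}(Z_n(\omega)-\tau_n(\omega))z^n$ converges in
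the larger disk $|z|<\alpha\gamma$. Hence $\zeta_\omega$ is holomorphic and
zero-free in $|z|<\gamma$, where
\[
Q_\omega(z)=z\,\frac{\zeta_\omega'(z)}{\zeta_\omega(z)}
-\sum_{n\ge1}(Z_n(\omega)-\tau_n(\omega))z^n .
\]
A meromorphic continuation of $\zeta_\omega$ across a point of $|z|=\gamma$ would
therefore give one of $Q_\omega$, which is impossible.
\end{proof}

\section{Random weights over a fixed map}\label{sec:example}

The explicit example in \cite[\S2.2]{NS26} is a fixed expanding map with a
randomly shifted weight. Proposition~\ref{prop:criterion} handles it without
transfer operators.

\begin{prop}
Let $T$ be a map of $M$ with $1\le\#\{x:T^nx=x\}\le C^n$ for all $n\ge1$, for
instance an expanding map of a torus. Let $g$ be positive and continuous, and take
$T_\xi=T$ and $g_\xi=g+\xi$ with $\xi$ uniform on $[0,A]$, $A>0$. Then
$\zeta_\omega$ almost surely has its circle of convergence as a natural boundary.
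\end{prop}

\begin{proof}
The sequence $(Z_n)$ is adapted, and the radius of convergence $\gamma$ of
$\sum Z_n(\omega)z^n$ is positive and finite. Changing one symbol multiplies each
$Z_n$ by a factor bounded away from $0$ and $\infty$, so $\gamma$ is almost surely
constant by Kolmogorov's zero-one law. Moreover,
\[
|\Delta_nZ(\omega,\xi)|=|\xi-\omega_n|\sum_{T^{n+1}x=x}g^{(n)}_\omega(x)
\ge\frac{|\xi-\omega_n|}{A+\max g}\,Z_{n+1}(\omega),
\]
and $\tP\{\xi:|\xi-\omega_n|\ge A/4\}\ge1/2$. For $\kappa>\gamma$ the sequence
$\kappa^nZ_{n+1}(\omega)$ is unbounded, so infinitely many terms of
\eqref{eq:criterion} are at least $1/2$. Thus $|z|=\gamma$ is almost surely a
natural boundary for $\sum Z_n(\omega)z^n=z\zeta_\omega'(z)/\zeta_\omega(z)$, and
hence for $\zeta_\omega$.
\end{proof}

\end{document}
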